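\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{The Cayley complexes embeddable in 3-space are effectively recognisable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm that decides whether the Cayley complex of a finite group presentation embeds in $\R^3$. The embedding need not be compatible with the group action. We also characterise the groups having such a Cayley complex, and prove that such a group is virtually the fundamental group of a compact 3-manifold unless an element of infinite order satisfies a Baumslag--Solitar relation $tg^pt^{-1}=g^q$ with $|p|\neq|q|$.

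Dimension three is the limit: embeddability of a Cayley complex in $\R^4$ is undecidable.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Finitely generated groups with a planar Cayley graph are by now well understood. Droms \cite{Droms} proved that they are finitely presented, and Dunwoody \cite{Dunwoody} described how they split over finite subgroups. They are virtually free products of free groups and surface groups, and this remains true for Cayley graphs that merely exclude a minor or are quasi-isometric to a planar graph \cite{EGL,MacManus}. Georgakopoulos and Hamann \cite{GH1,GH2} showed that the planar Cayley graphs can be effectively enumerated. One cannot ask for more, since the Adjan--Rabin theorem rules out an algorithm deciding whether a given presentation has a planar Cayley graph.

In \cite{GH1} the hope is expressed that this theory extends to groups that act, as the Baumslag--Solitar groups do, on spaces generalising the plane. The Cayley complex of $BS(p,q)=\langle g,t\mid tg^pt^{-1}g^{-q}\rangle$ is the product of a tree with a line, and so it embeds in $\R^3$. This suggests a natural class of such spaces, and raises the three-dimensional versions of the questions above: which groups have a Cayley complex that embeds in $\R^3$, and can these complexes be enumerated?

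Georgakopoulos and Kontogeorgiou \cite{GK} studied embeddings of Cayley complexes that are compatible with the group action, and related them to discrete actions on simply connected 3-manifolds. Without compatibility new groups appear. For instance, $BS(1,2)$ and $BS(2,3)$ are not even virtually 3-manifold groups, and $BS(2,3)$ is not residually finite.

\medskip
In this paper we answer both questions for arbitrary embeddings. The algorithmic answer is stronger than in the plane, because the complexes can be recognised and not just enumerated.

\subsection{Results}

By the Cayley complex of a presentation we mean the universal cover of its presentation complex. Embeddings are topological, and may have accumulation points. Our main result is

\begin{thm}\label{thmDec}
There is an algorithm that decides, given a finite group presentation, whether its Cayley complex embeds in $\R^3$. In particular, these Cayley complexes can be effectively enumerated.
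\end{thm}

The input is the presentation alone; no solution to its word problem is supplied. The algorithm rests on a structure theorem. It is stated in terms of \emph{books}, which are compact 3-manifolds bound together along curves in their boundary (Section~\ref{secBooks}).

\begin{thm}\label{thmStr}
A group has a finite presentation whose Cayley complex embeds in $\R^3$ if and only if it is the fundamental group of an admissible book.
\end{thm}

In the plane, 3-connectedness forces an embedding of a Cayley graph to respect the group action. The following consequence of Theorem~\ref{thmStr} plays a similar role.

\begin{cor}\label{corRigid}
Let $\Gamma$ have a finite presentation whose Cayley complex embeds in $\R^3$. If $\Gamma$ does not split over a finite or infinite cyclic subgroup, then it acts faithfully, properly discontinuously and cocompactly on a simply connected 3-manifold, possibly with boundary.
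\end{cor}

Call a group \emph{balanced} if $|p|=|q|$ holds whenever $g$ has infinite order and $g^p$ is conjugate to $g^q$. Hyperbolic groups and CAT(0) groups are balanced. Our next result says that Baumslag--Solitar relations account for the whole difference between our groups and 3-manifold groups, up to finite index.

\begin{thm}\label{thmVirt}
Let $\Gamma$ have a finite presentation whose Cayley complex embeds in $\R^3$. Then $\Gamma$ is virtually the fundamental group of a compact 3-manifold if and only if it is balanced.
\end{thm}

Every Cayley complex embeds in $\R^5$ by general position. The remaining dimension behaves differently.

\begin{thm}\label{thmFour}
No algorithm decides, given a finite group presentation, whether its Cayley complex embeds in $\R^4$.
\end{thm}

For \emph{finite} 2-complexes much is known. Neuwirth \cite{Neuwirth} characterised those that embed in some orientable 3-manifold, and Fulek and T\'oth \cite{FT} tested this in polynomial time. Embeddability in $\R^3$ is decidable by a theorem of Matou\v sek, Sedgwick, Tancer and Wagner \cite{MSTW}, and Carmesin \cite{Carmesin} found the obstructions in the simply connected case. The local moves of Section~\ref{secNormal} are adapted from \cite{Carmesin}, \cite{FT} and the work of Bl\"asius, Fink and Rutter \cite{BFR}. What is new is their use on a universal cover, where the answer depends on the orders of certain elements of a group about which nothing is known in advance. Balance plays a role similar to ours in Wise's work on graphs of free groups \cite{Wise}, and a special family of the groups in Theorem~\ref{thmVirt} was studied by Hruska, Stark and Tran \cite{HST}. The obstruction used for Theorem~\ref{thmFour} is that of Bestvina, Kapovich and Kleiner \cite{BKK}.

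\subsection{Books}\label{secBooks}

We now introduce the central notion of the paper.

\begin{defi}
A \emph{book} consists of a compact 3-manifold $M$, a finite union $C$ of disjoint circles in $\partial M$, and a covering map $f$ from $C$ onto a finite disjoint union of circles. The manifold $M$ may be disconnected and non-orientable. We identify the book with the space $B$ obtained by attaching the mapping cylinder of $f$ to $M$ along $C$, and require $B$ to be connected.

The components of $M$ are the \emph{pages}, those of $C$ the \emph{seams}, and those of $f(C)$ the \emph{bindings}. We write $d(c)\geq 1$ for the degree with which the seam $c$ covers its binding.
\end{defi}

We regard seams and bindings as elements of $\pi_1(B)$, defined up to conjugation and inversion. A seam is one-sided in $\partial M$ exactly when it reverses the orientation of $M$.

\begin{defi}\label{defAdm}
A book $B$ is \emph{admissible} if the following hold for every seam $c$ whose binding has finite order $n$ in $\pi_1(B)$:
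\begin{enumerate}[({A}1)]
\item $d(c)$ divides $n$, and
\item if $c$ is one-sided, then $n/d(c)$ is even.
\end{enumerate}
\end{defi}

Bindings of infinite order are not restricted at all. For example, $BS(p,q)$ is the group of a book with one binding and one page, a thickened annulus, whose two seams have degrees $|p|$ and $|q|$. This book is admissible. On the other hand, binding two thickened discs to a circle with degrees 2 and 3 gives a simply connected book violating (A1), and indeed the Cayley complex of $\langle a\mid a^2,a^3\rangle$ does not embed in $\R^3$.

\medskip
The paper is organised as follows. Section~\ref{secDef} collects definitions and the results we use. In Section~\ref{secToBooks} we turn a finite complex into a list of books, which are admissible if its universal cover embeds. The converse is proved in Section~\ref{secFromBooks}. In Section~\ref{secDec} we show that admissibility is decidable, and deduce Theorems~\ref{thmDec} and~\ref{thmStr} and Corollary~\ref{corRigid}. Theorems~\ref{thmVirt} and~\ref{thmFour} are proved in Sections~\ref{secVirt} and~\ref{secFour}.

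\section{Definitions}\label{secDef}

\subsection{Complexes and their links}

Manifolds, and the maps we construct, are piecewise linear (PL). A \emph{2-complex} is a locally finite cell complex of dimension at most 2 whose 2-cells, the \emph{faces}, are attached along closed walks of positive length. The \emph{presentation complex} of a finite presentation has one vertex, a loop for each generator and a face for each non-empty relator. Unlike \cite{GH1}, we do not merge the two edges of the Cayley complex that arise from an involution.

For a possibly disconnected complex $K$, we write $\wt K$ for the disjoint union of the universal covers of its components.

Every edge has two \emph{ends}. The \emph{link} of a vertex $v$ is the finite multigraph whose vertices are the ends at $v$ and whose edges are the corners of faces at $v$. To avoid confusion, we call the vertices and edges of a link \emph{nodes} and \emph{corners}. A \emph{sheet} of an edge $e$ is an occurrence of $e$ in the boundary walk of a face, and the \emph{degree} of $e$ is its number of sheets. At either end $u$ of $e$, the sheets of $e$ correspond bijectively to the half-edges of the link at the node $u$.

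\subsection{Rotation systems and thickenings}

A \emph{rotation system} of a 2-complex $X$ assigns to each end of each edge a cyclic order of the sheets of that edge, in such a way that the two ends receive opposite orders. It is \emph{planar} if every link has an embedding in the oriented 2-sphere inducing these orders. We call $X$ \emph{thickenable} if it has a planar rotation system.

Such embeddings of the links define an oriented 3-manifold as follows. Take a ball for each vertex, with the link drawn on its boundary. For each edge attach a 1-handle to small discs around its two ends, with one arc running along the handle for each sheet. These arcs and the corners form one simple closed curve for each face, and we attach a 2-handle along each curve. Any manifold obtained in this way is a \emph{thickening} of $X$. It contains $X$ in its interior. Conversely, if $X$ is a closed subpolyhedron of an orientable 3-manifold without boundary, then a regular neighbourhood of $X$ is a thickening; cf.\ \cite{Neuwirth}.

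We call $X$ \emph{spatial} if each of its components has a thickening that admits an injective PL map to $\BS^3$. Such a map embeds the interior of the thickening, by invariance of domain. Hence a connected spatial complex embeds in $\R^3$.

\begin{lem}\label{lemCompact}
Let $X$ be a connected simplicial 2-complex. If every finite subcomplex of $X$ embeds in $\R^3$, then $X$ is thickenable.
\end{lem}
\begin{proof}
A finite 2-complex that embeds topologically in $\R^3$ also embeds piecewise linearly, by theorems of Bing \cite{Bing} and Papakyriakopoulos; see \cite{MTW}. So every finite subcomplex has a planar rotation system. Each edge has finitely many possible orders, and each link involves finitely many edges, so the claim follows by compactness.
\end{proof}

\subsection{3-manifolds and orbifolds}

Besides the prime decomposition, the loop theorem and Alexander's theorem that a PL 2-sphere in $\BS^3$ bounds two balls, we use the following results. The first three statements below rely on Perelman's geometrisation theorem; see \cite{AFW}.

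\begin{thm}\label{thm3M}
Let $M$ be a compact, connected, orientable 3-manifold.
\begin{enumerate}[(i)]
\item If $M$ is simply connected, then it is $\BS^3$ with finitely many open balls removed.
\item If $M$ is irreducible, then its universal cover is $\BS^3$, or $\R^3$, or a closed ball with a closed subset of its boundary removed \cite[Theorem~8.1]{Waldhausen}.
\item $\pi_1(M)$ is residually finite \cite{Hempel}.
\item $\pi_1(M)$ is balanced \cite{Shalen}.
\end{enumerate}
\end{thm}

A \emph{bad sphere} in a 3-orbifold is a 2-suborbifold that is a sphere with exactly one cone point, or with exactly two cone points of different orders. An orbifold that is covered by a manifold contains no bad sphere. The following converse is a consequence of the orbifold theorem.

\begin{thm}[{\cite[Corollary~1.3]{BLP}, see also \cite{MM}}]\label{thmOrb}
A compact, connected, orientable 3-orbifold without bad spheres is finitely covered by a manifold.
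\end{thm}

The local groups of such an orbifold therefore inject into its fundamental group, and this group is residually finite by Theorem~\ref{thm3M}.

\section{Embeddable Cayley complexes yield admissible books}\label{secToBooks}

In this section $K$ is a finite, possibly disconnected, 2-complex whose links have no loops. This holds for simplicial complexes, and all our moves preserve it.

\subsection{Simplifying a complex}\label{secNormal}

We call $K'$ a \emph{simplification} of $K$ if
\begin{enumerate}[(S1)]
\item $\wt{K'}$ is thickenable whenever $\wt K$ is;
\item $\wt K$ is spatial whenever $\wt{K'}$ is; and
\item the fundamental group of each component of $K$ is a free product of a finitely generated free group and of fundamental groups of components of $K'$.
\end{enumerate}
This relation is transitive. We describe three moves. Each is made in $K$, and hence at all lifts in $\wt K$ simultaneously. The rotation systems of $\wt K$ that we consider, however, are not assumed to be invariant under the deck group.

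If the link of a vertex is the disjoint union of two non-empty graphs, we may \emph{cut} the vertex, replacing it by two vertices with these graphs as their links.

\begin{lem}\label{lemCut}
Cutting a vertex is a simplification.
\end{lem}
\begin{proof}
The complex $K$ arises from the new complex $K'$ by identifying two vertices. This gives (S3). It also shows that each component of $\wt K$ consists of copies of components of $\wt{K'}$, joined at vertices in the pattern of a tree. Restricting a rotation system gives (S1).

For (S2), take for each copy a thickening $N$ with an injection into $\BS^3$. Gluing these along discs in the boundaries of the vertex balls gives a thickening of a component of $\wt K$. After shrinking $N$ along a collar of its boundary, we may assume that its injection extends to an external collar. Then every gluing disc $D\subset\partial N$ is the base of a ball $\beta_D=D\times[0,1]$ in that collar. These balls are disjoint, and $\beta_D\cap N=D$.

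Root the tree, and let $N'$ be a child of $N$, with $D'\subset \partial N'$ glued to $D$. The closed complement of $\beta_{D'}$ in $\BS^3$ is a ball. It contains $N'$ and all the other balls attached to $N'$, and its boundary meets $N'$ in $D'$. Map this ball onto $\beta_D$ by a homeomorphism extending the gluing map. Doing so recursively from the root injects the whole thickening into $\BS^3$.
\end{proof}

Next, let $e$ be an edge that is not a loop, with ends $u$ and $u'$ in connected links $L$ and $L'$. The link of the new vertex of the contraction $K/e$ consists of $L-u$ and $L'-u'$, together with one corner between them for each sheet of $e$. We call $e$ \emph{reversible} if it has positive degree and one of the following holds:
\begin{enumerate}[(a)]
\item $L-u$ and $L'-u'$ are both connected;
\item $L-u$ is a tree;
\item neither $L-u$ nor $L'-u'$ contains a corner.
\end{enumerate}

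\begin{lem}\label{lemContract}
If $e$ is not a loop, then every thickening of $\wt K$ is homeomorphic to a thickening of $\wt{K/e}$. If $e$ is reversible, then the converse holds too, and so each of $K$ and $K/e$ is a simplification of the other.
\end{lem}
\begin{proof}
The lifts of $e$ are pairwise disjoint. Merging the 1-handle of each lift with the balls at its endvertices proves the first statement.

To undo this at a vertex of $\wt{K/e}$, it suffices to find a simple closed curve on the boundary of its ball that separates $L-u$ from $L'-u'$ and crosses each corner between them exactly once. We then cut the ball along a disc bounded by this curve.

In case (a), the corners between the two sides form a minimal cut of a connected plane graph, and the dual cycle is the required curve. In case (b), take the boundary of a thin neighbourhood of the tree $L-u$. In case (c), the link is bipartite, and one of its classes is the set $U$ of nodes of $L-u$. The regions on the two sides of any corner both have a node of $U$ on their boundary. Hence $U$ together with all the regions is a connected set, and we can draw a tree in the sphere that meets the link exactly in $U$. The boundary of a thin neighbourhood of this tree is the required curve.
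\end{proof}

We will use case (a) backwards. Suppose that the nodes of a connected link are partitioned into two sets $U,U'$ that induce connected subgraphs. To \emph{split off} $U$ is to replace the vertex by two vertices, joined by a new edge, whose links are obtained by contracting $U$ and $U'$, respectively, to a single node. The degree of the new edge is the number of corners between $U$ and $U'$. By Lemma~\ref{lemContract}, this is a simplification.

For the third move, let $u$ be an end of an edge $e$ of degree $d$, and let $L$ be the link containing $u$. Let $L^u$ be obtained from $L$ by replacing $u$ by $d$ leaves, one for each sheet of $e$, which we call \emph{terminals}. A set $A$ of sheets is \emph{detached} at $u$ if $2\leq |A|\leq d-2$ and $L^u$ has two disjoint connected subgraphs, one containing the terminals in $A$ and the other containing the remaining terminals. In this case we may \emph{unzip} $e$. That is, we replace $e$ by two parallel edges $e_1,e_2$, let the sheets in $A$ run along $e_1$ and the others along $e_2$, and add a face with boundary $e_1e_2^{-1}$. Both new edges have degree less than $d$.

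\begin{lem}\label{lemUnzip}
Unzipping an edge is a simplification.
\end{lem}
\begin{proof}
The homotopy type does not change. In every embedding of $L$ in the sphere, $A$ is an interval of the cyclic order at $u$, as otherwise the two subgraphs would cross. So in a planar rotation system of $\wt K$, the set $A$ is an interval at both ends of every lift of $e$. We can therefore pull each of these nodes apart into two adjacent nodes within the sphere, which gives (S1).

In a thickening of the new universal cover, the 2-handle of a lift of the new face and the two 1-handles it runs over together form a single 1-handle. The remaining sheets run along this handle. Thus the same manifold is a thickening of $\wt K$, which gives (S2).
\end{proof}

The next lemma tells us what happens when no set is detached.

\begin{lem}\label{lemStar}
Let $u$ be a node of degree $d\geq4$ in a link $L$ such that $L$ and $L-u$ are connected. Then some set of sheets is detached at $u$, or there is a node $w$ of $L-u$ such that each component of $L^u-w$ contains at most one terminal.
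\end{lem}
\begin{proof}
The graph $L^u$ is connected. So any two disjoint connected subgraphs can be enlarged to two disjoint connected subgraphs that cover all its nodes. It follows that a detached set exists as soon as there are two disjoint paths, each joining two terminals.

Let $T$ be a minimal subtree containing all terminals. If $T$ has two nodes of degree at least 3, then it contains two such paths. Otherwise $T$ is a subdivided star with $d$ legs; let $w$ be its centre. Suppose that two terminals lie in one component of $L^u-w$. Then some path avoiding $w$ joins two legs and has no inner node on $T$. This gives a path between two terminals that avoids $w$ and all other legs. As $d\geq4$, two of the other legs form a second path, disjoint from the first.
\end{proof}

\subsection{Normal complexes}

A \emph{$d$-bond} is a graph consisting of two nodes, its \emph{poles}, joined by $d$ internally disjoint paths. A vertex of $K$ is \emph{bound} if its link is a $d$-bond with $d\geq 4$ whose poles are the two ends of one loop. We call that loop a \emph{binding loop}. A vertex is \emph{rigid} if its link is connected, has maximum degree at most 3, and has no two nodes of degree 3 that can be separated by deleting at most two corners. We call $K$ \emph{normal} if every vertex is bound or rigid and every edge has positive degree.

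\begin{prop}\label{propNormal}
A normal simplification of $K$ can be computed.
\end{prop}
\begin{proof}
Whenever a link is disconnected we cut its vertex, so we may always assume that all links are connected. A component without faces is then a point or a single edge, and we discard it. Every remaining edge has positive degree.

Let $d$ be the largest degree of an edge that is not a binding loop. Suppose that $d\geq4$, and let $e$ be such an edge. We will get rid of $e$, or turn it into a binding loop. In doing so we create only edges of degree less than $d$, and we do not touch any bound vertex. Repeating this step leads to $d\leq 3$.

\medskip
\textbf{Case 1}: some end $u$ of $e$ does not separate its link $L$. If a set of sheets is detached at $u$, we unzip $e$. Otherwise let $w$ be as in Lemma~\ref{lemStar}. Then $w$ is adjacent to each of the at least $d$ components of $L^u-w$. As $L$ is not the link of a bound vertex, $w$ has degree at most $d$. So there are exactly $d$ components, each containing one terminal and joined to $w$ by one corner.

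Thus every component of $L-\{u,w\}$ is joined to each of $u,w$ by exactly one corner. We split off these components, creating edges of degree 2, after which $L$ is a $d$-bond with poles $u,w$. If $w$ is the other end of $e$, then $e$ is now a binding loop. If not, then the other end of $e$, which has degree $d$, lies in a different link. So $e$ is reversible by (b), and we contract it.

\medskip
\textbf{Case 2}: both ends $u,u'$ of $e$ separate their links. We split off every component of $L-u$, where $L$ is the link containing $u$. There are at least two components, so the new edges have degree less than $d$. Now $L-u$ contains no corner, and its nodes have degree less than $d$. Hence $u'$ lies in a different link $L'$. If $u'$ does not separate $L'$, we are in Case~1. Otherwise we split off every component of $L'-u'$ too. Then $e$ is reversible by (c), and we contract it.

\medskip
Finally, assume that $d\leq3$. Suppose that two nodes of degree 3 in a link can be separated by at most two corners. Choose a minimal such set of corners. Its two sides are connected, and we split off one of them. This leaves the number of nodes of degree 3 unchanged and increases the number of links containing one, so it can be repeated only finitely often. When it stops, the complex is normal.
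\end{proof}

The name `rigid' is justified by the following fact:
\begin{equation}\label{eqRigid}
\parbox[c]{0.85\textwidth}{\centering any two embeddings of the link of a rigid vertex in the sphere induce the same cyclic orders at all nodes, or opposite orders at all nodes.}
\end{equation}
This is clear if at most one node has degree 3. Otherwise the link is a subdivision of a 3-edge-connected cubic multigraph. Such a multigraph is a 3-bond or a simple 3-connected graph, and in the latter case Whitney's theorem applies.

\subsection{The book of a normal complex}

\begin{prop}\label{propBook}
Given a connected normal complex $K$ whose links are planar, one can compute a book $B$ that contains $K$ as a subpolyhedron, such that the inclusion is a homotopy equivalence. If $\wt K$ is thickenable, then $B$ is admissible.
\end{prop}
\begin{proof}
Let $Z$ be the graph formed by all vertices of $K$ and all edges of degree at least 3. Let $R$ be a regular neighbourhood of $Z$ in $K$, and let $F$ be the closure of $K\setminus R$. Then $F$ is a compact surface, and $R\cap F$ is a disjoint union of circles and arcs in $\partial F$. We may think of $K$ as obtained by joining $R$ to $F$ by $(R\cap F)\times[0,1]$.

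A bound vertex and its binding loop $b$ form a component of $Z$. Following the sheets of $b$ through the bond defines a permutation $\pi_b$ of these sheets. The corresponding component of $R$ is the mapping cylinder of a covering of $b$ by circles, whose degrees are the cycle lengths of $\pi_b$.

We thicken the other components of $R$. Take a ball for each rigid vertex, with its link drawn on the boundary. For each edge of degree 3 attach a 1-handle that matches up the three sheets. This is always possible, because every permutation of the legs of a tripod in a disc is induced by a homeomorphism of the disc. We obtain a possibly non-orientable 3-manifold $H$. It contains these components of $R$ as a deformation retract, and their intersection with $F$ lies in $\partial H$.

Identify $F$ with $F\times\{0\}\subset F\times[-1,1]$. For each arc $\alpha$ of $R\cap F$, join $H$ to $F\times[-1,1]$ by a 1-handle containing $\alpha\times[0,1]$. Let $M$ be the resulting manifold. Each circle of $R\cap F$ gives a seam in $\partial F\times\{0\}$. If the circle lies next to a binding loop $b$, we attach this seam to the binding $b$ by the above covering. Otherwise the circle also gives a seam in $\partial H$, and we attach both seams with degree 1 to a new binding. This defines $B$. The inclusion $K\subset B$ is a homotopy equivalence, since it is one on each piece and on each intersection of pieces.

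\medskip
Now fix a planar rotation system of $\wt K$. By \eqref{eqRigid}, each lifted ball of $H$ with a node of degree 3 has a unique orientation in which our drawing of its link induces the given orders. The two ends of an edge carry opposite orders, so these orientations agree across the 1-handles. Hence the preimage of $H$ in $\wt B$ is orientable. It follows that a one-sided seam in $\partial H$ cannot have odd order. Seams in $\partial H$ have degree 1, and all other seams are two-sided, so (A2) holds.

It remains to check (A1) for a binding loop $b$ of finite order $n$. It lifts to a cycle $\wt b$ of length $n$. In a plane bond the two poles carry opposite orders, so the cyclic order of the sheets is carried unchanged around $\wt b$. Thus $\pi_b^{\,n}$ preserves a cyclic order, and so all its cycles have the same length $k$.

The component of the preimage of $R$ containing $\wt b$ is therefore the mapping cylinder of a covering of $\wt b$ by circles of degree $k$. Collapse the closed complement of this component in $\wt K$ to a point. In the first homology group of the quotient, $\wt b$ has order exactly $k$. As $\wt K$ is simply connected, $k=1$. So every cycle length of $\pi_b$ divides $n$, which is (A1).
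\end{proof}

\section{Admissible books yield embeddable Cayley complexes}\label{secFromBooks}

The aim of this section is to prove

\begin{thm}\label{thmEmbed}
The universal cover of an admissible book is a closed subpolyhedron of a 3-manifold without boundary that admits an injective PL map to $\BS^3$.
\end{thm}

\subsection{Filling the pages}\label{secFill}

Let $B$ be a book and $\Gamma=\pi_1(B)$. A \emph{labelling} of $B$ assigns to each binding $s$ a value $n(s)\in\N\cup\{\infty\}$, in such a way that the finite values satisfy (A1) and (A2). For a seam $c$ with binding $s$ put $m(c):=n(s)/d(c)$. We call $c$ \emph{finite} if $m(c)<\infty$, and \emph{infinite} otherwise. For a page $M$, let $\Delta_M$ be the quotient of $\pi_1(M)$ by the relations $c^{m(c)}=1$, where $c$ ranges over the finite seams of $M$. By (A2), the orientation character of $M$ is defined on $\Delta_M$.

A labelling is \emph{correct} if $n(s)$ is the order of $s$ in $\Gamma$ for every $s$. Thus $B$ is admissible if and only if it has a correct labelling.

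\begin{lem}\label{lemGraph}
A labelling is correct if and only if $s^{n(s)}=1$ in $\Gamma$ whenever $n(s)<\infty$, and every seam $c$ of every page $M$ has order exactly $m(c)$ in $\Delta_M$. In that case $\Gamma$ is the fundamental group of a graph of groups whose vertex groups are the $\Delta_M$ and the cyclic groups of order $n(s)$, and whose edge groups are the cyclic groups of order $m(c)$.
\end{lem}
\begin{proof}
If the labelling is correct, then $c$ has order $m(c)$ in $\Gamma$. Since $\pi_1(M)\to\Gamma$ factors through $\Delta_M$, it has the same order in $\Delta_M$.

Conversely, suppose that the two conditions hold. Take the presentation of $\Gamma$ given by van Kampen's theorem, and add the relations $s^{n(s)}=1$ and $c^{m(c)}=1$, which are redundant. The result is the standard presentation for the stated graph of groups, and its edge maps are injective by the second condition. So the vertex groups inject into $\Gamma$, and $s$ has order $n(s)$.
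\end{proof}

We call a homomorphism $\rho$ from $\Delta_M$ onto a finite group \emph{good} if the orientation character factors through $\rho$, and $\rho(c)$ has order $m(c)$ for every finite seam $c$ of $M$. Given such a $\rho$, take the finite regular cover of $M$ that it defines, and attach a 2-handle along every lift of every finite seam. The result $M_\rho$ is a compact orientable 3-manifold with
\begin{equation}\label{eqKer}
\pi_1(M_\rho)=\ker\rho .
\end{equation}
The lifts of the infinite seams are disjoint simple closed curves in $\partial M_\rho$.

\begin{lem}\label{lemPage}
Suppose that the labelling is correct, and let $M$ be a page. Let $\widehat M$ be the regular cover of $M$ with deck group $\Delta_M$, and let $P$ be obtained from $\widehat M$ by attaching a 2-handle along every lift of every finite seam. Then
\begin{enumerate}[(i)]
\item $P$ is simply connected, and $\Delta_M$ acts on it faithfully, properly discontinuously and cocompactly;
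\item $\Delta_M$ is residually finite and has a good homomorphism $\rho$; and
\item $P$ is the universal cover of $M_\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
A finite seam $c$ lifts to circles that cover it with degree $m(c)$, and these are two-sided by (A2). The lifts of the finite seams normally generate $\pi_1(\widehat M)$, so $P$ is simply connected. The stabiliser of such a circle is cyclic. It acts on an annular neighbourhood $\BS^1\times[-1,1]$ by rotations, possibly composed with the flip of the interval, and this action extends to the handle $D^2\times[-1,1]$. This proves (i).

The quotient of $P$ by the orientation-preserving subgroup of $\Delta_M$ is a compact orientable orbifold that is covered by a manifold. By Theorem~\ref{thmOrb} this subgroup is residually finite, and hence so is $\Delta_M$. So some finite quotient is injective on each of the finitely many finite groups $\langle c\rangle$. Combining it with the orientation character gives a good $\rho$. Finally, $\ker\rho$ acts freely on $P$, with quotient $M_\rho$.
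\end{proof}

\subsection{Exhaustions}

There are contractible 3-manifolds that do not embed in $\BS^3$ although all their compact subsets do \cite{KM}. We therefore need a condition that all our pieces satisfy and that survives gluing. Call a manifold \emph{exhaustible} if each of its compact subsets lies in a compact simply connected subpolyhedron. A \emph{strip} is a copy of $\R\times[-1,1]$.

\begin{lem}\label{lemExh}
\begin{enumerate}[(i)]
\item Let $W$ be obtained from exhaustible 3-manifolds $W_x$, indexed by the vertices of a tree, by joining $W_x$ to $W_y$ by a product $E_{xy}\times[0,1]$ for every edge $xy$. Suppose that each $E_{xy}$ is a disc, a sphere or a strip, and that these surfaces are attached along a locally finite family of disjoint closed subsets of the boundaries. Then $W$ is exhaustible.
\item The universal cover of a compact orientable 3-manifold is exhaustible.
\item If $W$ is an exhaustible 3-manifold, then the manifold $W^+$ obtained by adding an open external collar admits an injective PL map to $\BS^3$.
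\end{enumerate}
\end{lem}
\begin{proof}
(i) A compact set $Y$ lies in the part of $W$ corresponding to a finite subtree. For each edge $xy$ of this subtree choose a disc or sphere $D_{xy}\subseteq E_{xy}$ such that $D_{xy}\times[0,1]$ contains $Y\cap(E_{xy}\times[0,1])$. For each of its vertices $x$ choose a compact simply connected polyhedron $Q_x\subseteq W_x$ containing $Y\cap W_x$ and the copies of the $D_{xy}$. The union of the $Q_x$ and the $D_{xy}\times[0,1]$ is simply connected by van Kampen's theorem.

(ii) The manifolds in Theorem~\ref{thm3M}(ii) are exhaustible. In the third case, use a large inner ball together with radial segments ending in a compact part of the remaining boundary.

Removing the interiors of a locally finite family of disjoint interior balls preserves exhaustibility. To see this, enlarge the given compact set $Y$ so that it contains every ball it meets. Take a compact simply connected submanifold $Q$ that is a neighbourhood of $Y$. By an isotopy fixing $Y$, shrink the other balls until they avoid the frontier of $Q$. Removing balls from the interior of $Q$ leaves it simply connected.

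By the prime decomposition, any compact orientable 3-manifold can be cut along finitely many spheres into irreducible manifolds with balls removed. Its universal cover consists of the universal covers of these pieces, joined along spheres in the pattern of a tree. Now apply (i).

(iii) Clearly $W^+$ is exhaustible too. Taking regular neighbourhoods, we write it as a union of compact simply connected submanifolds $Q_1\subseteq Q_2\subseteq\cdots$, each lying in the interior of the next. Each $Q_i$ embeds in $\BS^3$ by Theorem~\ref{thm3M}(i). For any embedding, the closed complement consists of one ball for each boundary sphere of $Q_i$. So any two embeddings of $Q_i$ differ by a homeomorphism of $\BS^3$. Consequently every embedding of $Q_i$ extends to $Q_{i+1}$, and the claim follows by induction.
\end{proof}

\subsection{Proof of embeddability}

\begin{proof}[Proof of Theorem~\ref{thmEmbed}]
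Give the book $B$ its correct labelling. By Lemma~\ref{lemGraph}, $\wt B$ consists of copies of the covers $\widehat M$ of the pages and of covers of the components of the mapping cylinder. They are joined along the lifts of the seams in the pattern of the Bass--Serre tree. We enlarge each piece to an exhaustible 3-manifold, so that every lifted seam lies in a disc or strip of its own in the boundary.

For a copy of $\widehat M$ we use the manifold $P$ of Lemma~\ref{lemPage}, which is exhaustible by Lemma~\ref{lemExh}(ii). We change it slightly, attaching each 2-handle along a curve parallel to the lifted seam instead of along the seam itself. Then each lift of a finite seam lies in the interior of a disc in $\partial P$, formed by an annulus around the seam and one side of the handle. Each lift of an infinite seam is a line, and it is the core of a strip in $\partial P$. These discs and strips can be chosen disjoint.

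The cover of the mapping cylinder over a binding of infinite order is $Y\times\R$, where $Y$ is a finite star. We enlarge it to $D^2\times\R$, with disjoint strips in the boundary around the lifted seams. Over a binding of finite order the cover is $Y\times\BS^1$, by (A1). We enlarge it to $D^2\times\BS^1$, on whose boundary the lifted seams are longitudes, and we attach a 2-handle parallel to each of them. The result is compact and simply connected, and again the lifted seams lie in disjoint discs of its boundary.

Each lifted seam now appears in two of these manifolds. The identification of its two copies extends to a homeomorphism between the two discs or strips containing them. Join the manifolds by products along these homeomorphisms. We obtain a 3-manifold $W$ containing $\wt B$ as a closed subpolyhedron. By Lemma~\ref{lemExh}(i) and (iii), $W^+$ is as required.
\end{proof}

\section{Admissibility can be decided}\label{secDec}

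Definition~\ref{defAdm} refers to the orders of elements of a finitely presented group, which cannot be computed in general. We get around this by showing that both answers have finite certificates.

\begin{prop}\label{propDec}
There is an algorithm that decides whether a given book is admissible.
\end{prop}
\begin{proof}
We run two searches in parallel.

The first enumerates the consequences of a presentation of $\Gamma=\pi_1(B)$. It looks for a relation $s^n=1$, with $s$ a binding and $n\geq1$, such that $n$ violates (A1) or (A2) for some seam with binding $s$. If a positive integer satisfies these two conditions, then so do all its multiples. Hence this search succeeds exactly when $B$ is not admissible.

The second search looks for a labelling $n$ together with
\begin{enumerate}[(1)]
\item a derivation of $s^{n(s)}=1$ in $\Gamma$ for each binding $s$ with $n(s)<\infty$; and
\item for each page $M$, a good homomorphism $\rho$ of $\Delta_M$ and a homomorphism $\rho'$ from $\Delta_M$ to a finite group, such that $\rho'(c^{q(c)})\neq1$ for every infinite seam $c$ of $M$, where $q(c)$ is the order of $\rho(c)$.
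\end{enumerate}
Such data can be listed and checked. If $B$ is admissible, then they exist for the correct labelling, by Lemmas~\ref{lemGraph} and~\ref{lemPage}(ii).

Conversely, suppose that the search succeeds. Every finite seam $c$ has order $m(c)$ in $\Delta_M$, because $\rho$ is good. Let $c$ be an infinite seam. It has a lift $c'$ that is a two-sided simple closed curve in $\partial M_\rho$ and represents $c^{q(c)}$. This element of $\pi_1(M_\rho)$ is non-trivial, by \eqref{eqKer} and the choice of $\rho'$. If it had finite order, then an annular neighbourhood of $c'$ in $\partial M_\rho$ would not be $\pi_1$-injective. By the loop theorem $c'$ would then bound a disc, a contradiction. So $c$ has infinite order in $\Delta_M$. By Lemma~\ref{lemGraph} the labelling is correct, and $B$ is admissible.

Thus exactly one of the two searches succeeds.
\end{proof}

We can now put everything together.

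\begin{thm}\label{thmMain}
For a finite connected simplicial 2-complex $K$ the following are equivalent, and an algorithm decides whether they hold:
\begin{enumerate}[(i)]
\item $\wt K$ embeds in $\R^3$;
\item every finite subcomplex of $\wt K$ embeds in $\R^3$;
\item $\wt K$ is thickenable.
\end{enumerate}
If they hold, then $\pi_1(K)$ is the fundamental group of an admissible book.
\end{thm}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma~\ref{lemCompact}. Let $K'$ be the normal simplification computed in Proposition~\ref{propNormal}, and consider the statement
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item all links of $K'$ are planar, and the book that Proposition~\ref{propBook} assigns to each component of $K'$ is admissible.
\end{enumerate}
It is decidable by Proposition~\ref{propDec}. It follows from (iii) by (S1) and Proposition~\ref{propBook}.

Assume (iv). By Theorem~\ref{thmEmbed}, each component of $\wt{K'}$ is a closed subpolyhedron of a 3-manifold without boundary that injects into $\BS^3$. A regular neighbourhood shows that $\wt{K'}$ is spatial. By (S2) so is $\wt K$, and (i) follows.

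By (S3), $\pi_1(K)$ is a free product of a free group and of groups of admissible books. This free product is the group of a single book, obtained by joining pages of these books to one extra ball by 1-handles and attaching further 1-handles to that ball. The orders of the bindings do not change, so this book is admissible.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmDec} and~\ref{thmStr}]
Applying Theorem~\ref{thmMain} to a triangulation of the presentation complex gives Theorem~\ref{thmDec} and the forward implication of Theorem~\ref{thmStr}.

Conversely, let $B$ be an admissible book, and let $K$ be the 2-skeleton of a triangulation of $B$. Then $\wt K\subseteq\wt B$ is spatial by Theorem~\ref{thmEmbed}. Contracting the edges of a spanning tree of $K$, one at a time, yields a presentation complex of $\pi_1(B)$. Its universal cover is spatial by the first statement of Lemma~\ref{lemContract}, whose proof applies to any links.
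\end{proof}

\begin{proof}[Proof of Corollary~\ref{corRigid}]
By Theorem~\ref{thmStr} and Lemma~\ref{lemGraph}, $\Gamma$ acts on a tree with cyclic edge stabilisers. As it does not split over a cyclic subgroup, it fixes a vertex. So $\Gamma$ is cyclic or is one of the groups $\Delta_M$. Cyclic groups act as required on $\BS^3$ or on $D^2\times\R$, and the groups $\Delta_M$ do so by Lemma~\ref{lemPage}(i).
\end{proof}

\section{Balanced groups are virtually 3-manifold groups}\label{secVirt}

A book is homotopy equivalent to a 3-manifold if all its seams are two-sided and have degree 1. We will reach this situation in a finite cover. For this we need finite covers of the pages that unwrap the seams by prescribed amounts, and we obtain them from a second use of Theorem~\ref{thmOrb}.

\begin{lem}\label{lemUnwrap}
Let $B$ be an admissible book whose fundamental group $\Gamma$ is balanced. Then there are positive integers $N(s)$, one for each binding, with the following property. Every page has an orientable finite regular cover in which every lift of every seam $c$ has degree $N(s)/d(c)$, where $s$ is the binding of $c$.
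\end{lem}
\begin{proof}
Give $B$ its correct labelling. For each page $M$ fix a good homomorphism $\rho$ of $\Delta_M$, and let $q(c)$ be the order of $\rho(c)$ for each seam $c$ of $M$.

Call two bindings of infinite order equivalent if a non-trivial power of one is conjugate to a power of the other, and choose a representative $s_0$ of each class. If $s^i$ is conjugate to $s_0^j$ with $i\neq0$, put $\tau(s):=|j/i|$. This is well defined since $\Gamma$ is balanced. For bindings $s,s'$ of infinite order we then have
\begin{equation}\label{eqTau}
|i|\,\tau(s)=|j|\,\tau(s')\quad\text{whenever $s^i$ is conjugate to $(s')^j$.}
\end{equation}
Choose a positive integer $N$ such that
\[
r(c):=\frac{N}{\tau(s)\,d(c)\,q(c)}
\]
is an integer greater than 1 for every infinite seam $c$, where $s$ is its binding. Put $N(s):=N/\tau(s)$ if $s$ has infinite order, and $N(s):=n(s)$ otherwise.

Fix a page $M$. To $M_\rho$ attach a 2-handle along every lift of every infinite seam $c$, and make the cocore of this handle a singular arc of order $r(c)$. This gives a compact orientable orbifold $O$. We claim that $O$ contains no bad sphere.

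Deleting thin tubes around the singular arcs gives back $M_\rho$. It turns a bad sphere into a disc or an annulus bounded by lifts of infinite seams. A disc is impossible, since these lifts have infinite order. Suppose we get an annulus between lifts of $c$ and $c'$, and let $s$ and $s'$ be their bindings. Then $s^{d(c)q(c)}$ is conjugate in $\Gamma$ to $(s')^{\pm d(c')q(c')}$. By \eqref{eqTau} we have $r(c)=r(c')$, so the sphere was not bad. This proves the claim.

Let $\Delta'$ be the quotient of $\Delta_M$ by the relations $c^{q(c)r(c)}=1$, where $c$ ranges over the infinite seams of $M$. Then $\rho$ is defined on $\Delta'$, and by \eqref{eqKer} its kernel there is the orbifold fundamental group of $O$. By Theorem~\ref{thmOrb}, $\Delta'$ is residually finite, and $c^{q(c)}$ has order exactly $r(c)$ in it. As $\rho(c)$ has order $q(c)$, each infinite seam $c$ has order $q(c)r(c)=N(s)/d(c)$ in $\Delta'$. Each finite seam has order $m(c)=N(s)/d(c)$, since $\rho$ is good.

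Choose a finite quotient of $\Delta'$ that preserves all these orders and through which $\rho$ factors. It defines the required cover of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmVirt}]
Suppose that $\Gamma$ is virtually the fundamental group of a compact 3-manifold. Then it has a normal subgroup $\Gamma_0$, of some finite index $j$, that is the group of a compact orientable 3-manifold. Let $g$ have infinite order and $tg^pt^{-1}=g^q$. Then $t^j$ and $h:=g^j$ lie in $\Gamma_0$, and $t^jh^{p^j}t^{-j}=h^{q^j}$. So $|p|=|q|$ by Theorem~\ref{thm3M}(iv).

Conversely, let $\Gamma$ be balanced. Write $\Gamma=\pi_1(B)$ for an admissible book $B$, and apply Lemma~\ref{lemUnwrap}. For each binding $s$, take the $N(s)$-fold cyclic cover of the corresponding component of the mapping cylinder. Since $d(c)$ divides $N(s)$ for each of its seams $c$, this cover is $Y\times\BS^1$ for a finite star $Y$. In it, $c$ has $d(c)$ lifts, each of degree $N(s)/d(c)$.

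Let $D$ be a common multiple of the degrees of all these covers and of the covers of the pages. Take enough copies of each cover to obtain total degree $D$. Over each seam $c$ we then have $D\,d(c)/N(s)$ circles of degree $N(s)/d(c)$ on the side of the page, and equally many on the side of the binding. Gluing them in pairs gives a finite cover $B'$ of $B$.

Thicken each $Y\times\BS^1$ to a solid torus. The lifted seams are two-sided in the boundaries of these tori and of the lifted pages, so we can glue along annular neighbourhoods of the seams. The result is a compact 3-manifold homotopy equivalent to $B'$. The fundamental group of any of its components has finite index in $\Gamma$.
\end{proof}

\section{Dimension four}\label{secFour}

Let $F_2$ be the free group of rank 2. The argument for the following lemma is that of \cite{BKK}.

\begin{lem}\label{lemVK}
If a finitely presented group contains $F_2\times F_2\times F_2$, then the Cayley complex of none of its finite presentations embeds in $\R^4$.
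\end{lem}
\begin{proof}
Let $X$ be such a Cayley complex, and let $T$ be the standard Cayley graph of $F_2$. The group $F_2^3$ acts freely and cocompactly on the 2-skeleton $\Sigma$ of $T^3$. As $X$ is simply connected, there is an equivariant map $\varphi\colon\Sigma\to X$. The image of a compact fundamental domain meets only finitely many of its translates. Hence there is an integer $\ell$ such that points of $\Sigma$ at distance at least $\ell$ in $T^3$ have distinct images.

Let $Y\subset T$ be a tripod with legs of length $\ell$, and let $|y|$ denote the distance of $y\in Y$ from its centre. The set
\[
J:=\{(y_1,y_2,y_3)\in Y^3 : \max_i|y_i|=\ell\}\subset\Sigma
\]
is homeomorphic to the join of three 3-point sets. A simplex of this join is given by choosing at most one leg in each coordinate. Two disjoint simplices never use the same leg in the same coordinate, so they are at distance at least $\ell$. Their images under $\varphi$ are therefore disjoint.

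By the van Kampen--Flores theorem (see \cite{Matousek}), every continuous map from $J$ to $\R^4$ identifies two points of disjoint simplices. So $X$ does not embed in $\R^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmFour}]
Let $U$ be the direct product of $F_2^3$ and a finitely presented group with unsolvable word problem. For a word $w$ in the generators of $U$, the Adjan--Rabin construction \cite[Lemma~3.6]{Miller} computes a finite presentation of a group $U_w$ that is trivial if $w=1$ in $U$, and contains $U$ otherwise.

Every finitely presented group is the fundamental group of a finite simplicial 2-complex linearly embedded in $\R^4$ \cite{DR}, and we may take its vertices to be rational. Such complexes can be listed, and so can the isomorphisms between two finitely presented groups. We can therefore find such a complex $K_w$ for $U_w$ by exhaustive search.

Contracting a spanning tree of $K_w$ gives the presentation complex of a presentation $\mathcal P_w$ of $U_w$. This complex still embeds in $\R^4$, because collapsing a finite PL tree to a point does not change the homeomorphism type of $\R^4$. If $w=1$, then it is itself the Cayley complex of $\mathcal P_w$. If $w\neq1$, then the Cayley complex of $\mathcal P_w$ does not embed in $\R^4$, by Lemma~\ref{lemVK}. An algorithm as in the theorem would thus solve the word problem of $U$.
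\end{proof}

We do not know whether the Cayley complexes that embed in $\R^4$ can at least be effectively enumerated.

\end{document}
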